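\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathrm T}

\begin{document}

\title[Hamiltonian structure at positive temperature]
{Hamiltonian structure for nonlinear dissipative systems at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear causal medium has a Hamiltonian extension exactly when it obeys the power dissipation condition. For a nonlinear medium at positive temperature the natural substitute is the fluctuation relation of Bochkov--Kuzovlev and Crooks. We prove that, with causality, it implies every polynomial identity obeyed by Hamiltonian work statistics, and yet is not sufficient: an arbitrarily small nonlinear perturbation of the Lamb model obeys it and is not a limit of equilibrium Hamiltonian systems, classical or quantum. We determine the missing conditions in two cases. A medium with Gaussian noise is Hamiltonian at all temperatures if and only if it obeys a matrix valued, ``complete'' power dissipation condition, and then a harmonic heat bath suffices. Arbitrary statistics of two successive forces are classically Hamiltonian if and only if they obey Bell's inequalities after an exponential reweighting. For finite quantum systems no effective list of conditions is complete, and some infinite quantum heat baths cannot be approximated by finite ones.
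\end{abstract}

\maketitle

\section{Introduction}

Which dissipative laws can come from mechanics? For linear media Figotin and Schenker \cite{FS1,FS2} gave a complete answer. A causal, symmetric susceptibility belongs to a subsystem of a Hamiltonian system if and only if it satisfies the \emph{power dissipation condition} (PDC), and the hidden degrees of freedom may always be taken to be strings. If the strings are in thermal equilibrium they also produce the noise required by the fluctuation-dissipation theorem, as in \cite{FKM}. So in linear response theory, mechanics demands nothing beyond causality and thermodynamics.

Outside linear response, the PDC and the fluctuation-dissipation theorem merge into one statement, the \emph{fluctuation relation} \cite{BK,Ja,Cr}. It underlies nonlinear fluctuation-dissipation theory \cite{St}. Under the name of dynamical KMS symmetry, it is also how effective theories of dissipation encode an underlying equilibrium system \cite{CGL}. One might therefore expect every causal law obeying it to have a Hamiltonian extension.

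We show here that this is false, and we identify what is missing. The fluctuation relation compares a force only with its time reverse. A Hamiltonian must respond to \emph{all} forces on one phase space, and this imposes further inequalities.

\subsection{Dissipative systems at positive temperature}
Divide time into unit intervals. In each interval we apply one of a finite set $S$ of force profiles, called \emph{strokes}. Time reversal is an involution $c\mapsto\tilde c$ of $S$. A protocol is a word $u=c_1\cdots c_n$ in the set $S^*$ of finite words, and $\tilde u=\tilde c_n\cdots\tilde c_1$. The medium is described by the joint distribution $P_u$ of the amounts of work $w_1,\dots,w_n$ done in the successive strokes. We write $W=w_1+\dots+w_n$, and $\E_u$ for expectation under $P_u$.

A \emph{work law} is a family $P=(P_u)$ satisfying \emph{causality},
\begin{equation}\label{causal}
\E_{uc}\,f(w_1,\dots,w_n)=\E_u\,f(w_1,\dots,w_n).
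\end{equation}
At inverse temperature $\beta>0$, let $\mathcal F$ be the set of work laws obeying the \emph{fluctuation relation}
\begin{equation}\label{FR}
\E_{\tilde u}\,f(w_1,\dots,w_n)=\E_u\,\e^{-\beta W}f(-w_n,\dots,-w_1).
\end{equation}
In particular $\E_u\e^{-\beta W}=1$, so $\E_uW\ge0$. Convergence of work laws means weak convergence of each $P_u$.

Our running example is a particle whose velocity responds to a force $\rho$ by
\begin{equation}\label{ex1}
\dot q(t)=\rho(t)+\int_{-\infty}^t\e^{-(t-s)}k\bigl(\rho(t),\rho(s)\bigr)\rho(s)\dd s+\xi(t).
\end{equation}
Here $k$ is real, continuous and symmetric, $|k|\le1$, and $\xi$ is centered Gaussian noise with
\begin{equation}\label{ex2}
\E\,\xi(t)\xi(s)=\beta^{-1}\bigl\{2\delta(t-s)+\e^{-|t-s|}k\bigl(\rho(t),\rho(s)\bigr)\bigr\}.
\end{equation}
For $k=0$ this is the free end of a thermal string, that is, the Lamb model without mass or spring. For every $k$ the work law lies in $\mathcal F$ (\S\ref{sec:example}).

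\subsection{Hamiltonian systems}
A \emph{classical model} is a standard probability space $(Z,\mu)$ with invertible nonsingular maps $T_c$ and real functions $w_c$ such that
\begin{equation}\label{liouville}
\int f(T_cz)\,\e^{-\beta w_c(z)}\dd\mu(z)=\int f\dd\mu .
\end{equation}
Its work law is the distribution of $w_{c_1}(z),w_{c_2}(T_{c_1}z),\dots$ for $z\sim\mu$. Every driven Hamiltonian system gives such a model: $\mu$ is the Gibbs measure, $T_c$ is the evolution over stroke $c$, $w_c=H\circ T_c-H$, and \eqref{liouville} is Liouville's theorem. Infinite systems are allowed.

A \emph{quantum model} is a unital $C^*$-algebra with a time evolution $\alpha_t$, a $\beta$-KMS state $\varphi$, and unitaries $U_c$. Each $U_c$ is a finite sum $\sum_xU_{c,x}$ with $\alpha_t(U_{c,x})=\e^{\mathrm itx}U_{c,x}$. Work is defined by measuring the energy before and after each stroke:
\begin{equation}\label{qlaw}
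P_u(\{w\})=\varphi(R^*R),\qquad R=U_{c_n,w_n}\cdots U_{c_1,w_1}.
\end{equation}
The model is \emph{finite} if the algebra is a matrix algebra. In that case $\varphi$ is a Gibbs state and the $U_c$ are arbitrary unitaries.

Let $\mathcal C$, $\mathcal Q$ and $\mathcal K$ consist of those laws in $\mathcal F$ which are limits of classical, finite quantum, and general quantum models respectively. Since limits are admitted, thermodynamic, Markovian and weak coupling limits are all included.

The definition of $\mathcal C$ is no wider than Newtonian mechanics requires. Suppose the strokes are smooth forces $\rho_c:[0,1]\to\R^2$, vanishing near $0$ and $1$, with $\rho_{\tilde c}(t)=\rho_c(1-t)$. Call them \emph{separated} if each $\rho_c$ embeds some closed interval $I_c\subset(0,1)$ as an arc which is not visited by $\rho_c$ at other times, nor by any stroke other than $c$ and $\tilde c$. Simple loops meeting only at the origin, together with their reverses, are an example.

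\begin{theorem}\label{thm:mech}
We have $\mathcal C\subset\mathcal Q\subset\mathcal K$. For separated strokes, $\mathcal C$ consists exactly of those laws in $\mathcal F$ which are limits of work laws of Hamiltonians
\begin{equation}\label{newton}
H=\frac{|p_q|^2}{2M}+\frac{p^2}2+V(q,y),\qquad q\in\R^2,\ y\in\R,
\end{equation}
with $V\ge0$ smooth and confining, driven by the term $-\rho(t)\cdot q$.
\end{theorem}

\subsection{Hamiltonian extensions}
Our question is which laws in $\mathcal F$ belong to $\mathcal C$, $\mathcal Q$ or $\mathcal K$.

Consider first a medium with Gaussian noise and arbitrary nonlinear dependence on the force. We check in \S\ref{sec:gauss} that such a law is determined by the mean work $m(u)=\E_uW$, through
\begin{equation}\label{gauss}
\E_u(w_1+\dots+w_l)=m(c_1\cdots c_l),\qquad
\operatorname{Var}_u(w_j+\dots+w_l)=\frac2\beta\,m(c_j\cdots c_l).
\end{equation}
Let $m(\emptyset)=0$ and $m(\tilde u)=m(u)$. We say that $m$ obeys the PDC if \eqref{gauss} defines a non-negative covariance matrix for each $u$. Then \eqref{gauss} defines a Gaussian law $G^{m,\beta}\in\mathcal F$ for every $\beta$.

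Given maps $O_c$, write $O^u=O_{c_n}\cdots O_{c_1}$. Call a finitely supported function $h:S^*\to\R$ \emph{positive} if
\begin{equation}\label{positive}
\sum_uh(u)\,(\mathbf 1-O^u)^\T(\mathbf 1-O^u)\ge0
\end{equation}
for all families $(O_c)_{c\in S}$ of orthogonal matrices of any size.

\begin{theorem}\label{thm:main}
If $m$ obeys the PDC, the following are equivalent.
\begin{enumerate}
\item $G^{m,\beta}\in\mathcal C$ for every $\beta>0$.
\item $G^{m,\beta}\in\mathcal K$ for a sequence of $\beta$ tending to $0$.
\item $m$ obeys the \emph{complete power dissipation condition}
\begin{equation}\label{CPDC}
\sum_uh(u)\,m(u)\ge0\quad\text{for every positive }h.
\end{equation}
\item There are a real Hilbert space $\mathcal H$ and maps $T_cF=O_cF+f_c$ of $\mathcal H$, with $O_c$ orthogonal, such that $m(u)=\frac12\|T^u0\|^2$ for all $u$.
\end{enumerate}
In case \emph{(4)}, the Gibbs measure for the energy $\frac12\|F\|^2$ reproduces $G^{m,\beta}$ exactly.
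\end{theorem}

\noindent\textit{Remarks}: i.) Statement (4) describes a driven harmonic heat bath. After complexifying $\mathcal H$, each $T_c$ is the evolution of a forced linear Hamiltonian system. So any classical or quantum medium with the statistics $G^{m,\beta}$ at all temperatures can be replaced by a harmonic one. ii.) For a linear medium, the evolution in extended stress space constructed in \cite{FS2} has the form (4), with $O_c$ independent of $c$. In that case the PDC implies \eqref{CPDC}. iii.) Since $\sqrt{2m(cd)}=\|T_c0-T_d^{-1}0\|$, one consequence of \eqref{CPDC} is
\[
\sqrt{m(ab)}\le\sqrt{m(ab')}+\sqrt{m(a'b')}+\sqrt{m(a'b)}.
\]

For nonlinear media the PDC does not imply \eqref{CPDC}. Let $\gamma(k)\in[0,\infty]$ be the least constant such that, on every finite set of points, $k(x_j,x_l)=\langle a_j,b_l\rangle$ for some Euclidean vectors with $|a_j|^2,|b_l|^2\le\gamma(k)$. This is the Schur multiplier norm of $k$.

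\begin{theorem}\label{thm:example}
Consider the medium \emph{(\ref{ex1}, \ref{ex2})}. If $\gamma(k)\le1$, its work law lies in $\mathcal C$ whenever the strokes are step functions. If $\gamma(k)>8$, there is a finite set of constant strokes for which its work law lies in $\mathcal F\setminus\mathcal K$ at every temperature. The latter happens for
\[
k(x,y)=\varepsilon\cos(xy),\qquad\text{for every }0<\varepsilon\le1.
\]
\end{theorem}

We turn to laws which need not be Gaussian. The key is to reweight the first of two strokes:
\begin{equation}\label{tilt}
\widehat P_c(\mathrm dx)=\e^{-\beta x}P_c(\mathrm dx),\qquad
\widehat P_{cd}(\mathrm dx,\mathrm dy)=\e^{-\beta x}P_{cd}(\mathrm dx,\mathrm dy).
\end{equation}
For $P\in\mathcal F$, the measure $\widehat P_{cd}$ is a probability with marginals $\widehat P_c$ and $P_d$; see \eqref{backward}. Thus after reweighting the past cannot signal to the future, and the two behave like the distant parties of a Bell experiment.

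\begin{theorem}\label{thm:bell}
Let $P\in\mathcal F$. Some law in $\mathcal C$ agrees with $P$ on all protocols of at most two strokes if and only if $\widehat P$ is \emph{Bell local}, meaning that there are random variables $X_c,Y_c$, $c\in S$, on one probability space with $(X_c,Y_d)\sim\widehat P_{cd}$ for all $c,d$.
\end{theorem}

\noindent\textit{Remark}: Every Bell inequality is therefore a law of classical statistical mechanics. For instance, $\Delta(cd):=\E_{cd}|1-\e^{-\beta W}|$ equals $\E|\e^{\beta X_c}-\e^{-\beta Y_d}|$, so that
$\Delta(ab)\le\Delta(ab')+\Delta(a'b')+\Delta(a'b)$.

\medskip
The additional laws are all inequalities. As a list of \emph{identities} for work statistics, the nonlinear fluctuation-dissipation relations are complete.

\begin{theorem}\label{thm:identities}
Let $\Pi$ be a polynomial, $u_j$ protocols, and $f_j$ bounded continuous functions. If $\Pi(\E_{u_1}f_1,\dots,\E_{u_N}f_N)$ vanishes for every law in $\mathcal C$, then it vanishes for every law in $\mathcal F$.
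\end{theorem}

\subsection{Quantum extensions and infinite heat baths}
By Theorem \ref{thm:mech}, an infinite classical heat bath is a harmless idealization. For quantum systems this is not so, and there can be no general effective criterion for an extension.

\begin{theorem}\label{thm:quantum}
Fix $\beta>0$. Each of the inclusions $\mathcal C\subset\mathcal Q\subset\mathcal K\subset\mathcal F$ is strict for a suitable finite $S$. Moreover, there is an algorithm which assigns to each Turing machine $\mathsf M$ a set $S$ and a continuous linear functional $\Phi_{\mathsf M}$ of the two-stroke distributions, such that
\[
\sup_{\mathcal Q}\Phi_{\mathsf M}=1\ \text{ if $\mathsf M$ halts},\qquad
\sup_{\mathcal Q}\Phi_{\mathsf M}\le\tfrac12\ \text{ otherwise}.
\]
In particular, the linear inequalities valid on $\mathcal Q$ are not recursively enumerable.
\end{theorem}

A classical system can evade Theorem \ref{thm:bell} by starting out of equilibrium, in a state $\nu\ne\mu$. Its excess free energy is then $\beta^{-1}D(\nu\|\mu)$, with $D$ the relative entropy. The amount needed can be enormous.

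\begin{theorem}\label{thm:fuel}
For each $n$ there is a finite quantum model of $3n$ spins, with $|w|<\beta^{-1}$ in every stroke, with the following property. If a classical model started from a state $\nu$ reproduces each of its two-stroke distributions within total variation distance $1/100$, then
\[
D(\nu\|\mu)\ge2^{n/2}/8-n-2 .
\]
\end{theorem}

\noindent\textit{Remark}: This model has doubly exponentially many strokes to choose from, and its work values are exponentially close together.

\subsection{Relation with the previous literature}

\subsubsection{Realization of dissipative laws}
Harmonic baths with nonlinear coupling go back to Zwanzig \cite{Zw}, and the positive half of Theorem \ref{thm:example} is of that kind. Lossless approximation of dissipative systems is studied in \cite{SDD}, and a class of GENERIC equations is derived from a Hamiltonian in \cite{MPZ}. Amoretti and Brattan \cite{AB} recently showed that an effective action with KMS symmetry need not define a positive probability. Our obstruction is a further one, since every law in $\mathcal F$ is positive and obeys \eqref{FR} exactly.

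\subsubsection{Bell inequalities in time}
Temporal Bell and Leggett--Garg inequalities for quantum work appear in \cite{Ve,BM,MA}, and \cite{RRHC} compares quantum work with the limits for commuting models. These are tests of non-classicality rather than criteria for a Hamiltonian extension. The closest precedent for the necessity half of Theorem \ref{thm:bell} is the work of Leifer and Pusey \cite{LP}. They derive Bell locality between a preparation and a measurement from a postulate of time symmetry. Causality in both directions of time is also an axiom in \cite{MH}. Here the corresponding properties follow from \eqref{liouville} and \eqref{tilt}. The formulation of locality by a joint distribution is Fine's \cite{Fi}, and Lemma \ref{lem:gram} adapts Tsirelson's argument \cite{Ts}.

\subsubsection{Borrowed tools}
Theorem \ref{thm:quantum} is a reduction to the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of \cite{JNVWY}, stated in \S\ref{sec:quantum}. Theorem \ref{thm:fuel} rests on the hidden matching problem \cite{BJK,BRSW}. A thermodynamic cost of classical simulation was proposed in another setting in \cite{Ca}. Guessing the next stroke, as in \S\ref{sec:identities}, is the idea behind detection loophole models \cite{Pe}. The harmonic models are nonsingular Gaussian actions in the sense of \cite{AIM}. Section \ref{sec:mech} uses Maharam's skew product \cite{Ma} and the generation of area preserving maps by shears; see \cite{BT,KPS} for smooth versions of the latter.

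\subsection{Organization of the paper}
Section \ref{sec:classical} constructs classical models and proves Theorems \ref{thm:bell} and \ref{thm:identities}. Section \ref{sec:gauss} treats Gaussian laws, and \S\ref{sec:example} the example. Section \ref{sec:quantum} contains the quantum results. Theorem \ref{thm:mech} is proved in \S\ref{sec:mech}, which depends only on Lemma \ref{lem:reverse}.

\section{Construction of a classical extension}\label{sec:classical}

Apply \eqref{FR} to the word $cu$, then \eqref{causal} to $\tilde u\tilde c$, and then \eqref{FR} to $u$. This gives, for $P\in\mathcal F$, the backward form of causality
\begin{equation}\label{backward}
\E_{cu}\,\e^{-\beta w_1}f(w_2,\dots,w_{n+1})=\E_u\,f(w_1,\dots,w_n).
\end{equation}
We also use the following fact. If work laws $P^k$ of models converge to $P\in\mathcal F$, then the probability measures $\e^{-\beta W}P^k_u$ and $\widehat P^k_{cd}$ converge weakly to their counterparts for $P$. Indeed, they converge vaguely and the limits have mass one.

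\subsection{Markov models and time reversal}
A \emph{Markov model} is a standard probability space $(Z,\mu)$ with probability kernels $K_c(z;\mathrm dw,\mathrm dz')$, giving the work and the next state, such that
\begin{equation}\label{markov}
\iint\e^{-\beta w}f(z')\,K_c(z;\mathrm dw,\mathrm dz')\dd\mu(z)=\int f\dd\mu .
\end{equation}

\begin{lemma}\label{lem:markov}
The work law of a Markov model started from $\mu$ is that of a classical model.
\end{lemma}

\begin{proof}
On $E=Z\times\R\times Z$ put $\sigma=\mu\otimes K_c$ and $\sigma'=\e^{-\beta w}\sigma$. The first marginal of $\sigma$ is $\mu$, and by \eqref{markov} so is the last marginal of $\sigma'$. Let $I=[0,1]$ with Lebesgue measure. By Rokhlin's theorem \cite{Ro}, a standard probability space with non-atomic conditional measures over a factor is the product of that factor with $I$. Hence there are isomorphisms
\[
\Psi:(Z,\mu)\times I\to(E,\sigma)\times I,\qquad
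\Psi':(Z,\mu)\times I\to(E,\sigma')\times I
\]
which carry $z$ to the first and to the last coordinate of $E$ respectively. The map $R_c=\Psi'^{-1}\Psi$ is invertible and nonsingular. It satisfies \eqref{liouville} with $w_c$ the $w$-coordinate of $\Psi$. For uniform $r$, the work and the new state produced from $(z,r)$ have distribution $K_c(z;\cdot)$.

On $Z\times I^{\mathbb Z}$, let $T_c$ apply $R_c$ to $(z,r_0)$ and then shift the sequence $(r_j)$. Each stroke uses a fresh variable $r_j$, so the work law is the required one.
\end{proof}

Let $P^*_{\tilde u}$ be the image of $\e^{-\beta W}P_u$ under $(w_1,\dots,w_n)\mapsto(-w_n,\dots,-w_1)$. Then $P^{**}=P$, and \eqref{FR} reads $P^*=P$.

\begin{lemma}\label{lem:reverse}
If $P$ is the law of a classical model on $Z$, then $\frac12(P+P^*)$ lies in $\mathcal F$. It is the law of a classical model on $Z\times\{\pm\}$ in which the exchange $\theta$ of the two sheets preserves the measure and $T_{\tilde c}=\theta T_c^{-1}\theta$.
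\end{lemma}

\begin{proof}
Give each sheet the measure $\mu/2$. On the first use the given model. On the second let stroke $c$ act by $T_{\tilde c}^{-1}$, with work $-w_{\tilde c}\circ T_{\tilde c}^{-1}$. There the protocol $\tilde u$, started at $T^uz$, retraces the trajectory of $z$ under $u$. Iterating \eqref{liouville} shows that the law on this sheet is $P^*$.
\end{proof}

\subsection{Two strokes}

\begin{proof}[Proof of Theorem \ref{thm:bell}]
In a classical model put $X_c=w_c\circ T_c^{-1}$ and $Y_c=w_c$. By \eqref{liouville},
\[
\int f(X_c,Y_d)\dd\mu=\int f(w_c,w_d\circ T_c)\,\e^{-\beta w_c}\dd\mu=\int f\dd\widehat P_{cd}.
\]
If a sequence of models converges to a law in $\mathcal F$, these pair distributions converge weakly. The joint distributions of $(X_c,Y_c)_{c\in S}$ are then tight, and any limit point proves Bell locality.

Conversely, let $\mu$ be the joint distribution of the given variables, on $Z=\R^S\times\R^S$. In stroke $c$, emit the work $w=Y_c(z)$ and jump to $z'\sim\mu(\,\cdot\mid X_c=w)$. This is well defined, because the distributions $P_c$ of $Y_c$ and $\widehat P_c$ of $X_c$ have the same null sets. Condition \eqref{markov} is the disintegration $\int\mu(\,\cdot\mid X_c=w)\,\widehat P_c(\mathrm dw)=\mu$. The two-stroke distribution is
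\[
P_c(\mathrm dx)\,\mu(Y_d\in\mathrm dy\mid X_c=x)=\e^{\beta x}\widehat P_{cd}(\mathrm dx,\mathrm dy)=P_{cd}(\mathrm dx,\mathrm dy).
\]
Now apply Lemmas \ref{lem:markov} and \ref{lem:reverse}. Since $P=P^*$, the symmetrization does not change the distributions for one or two strokes.
\end{proof}

\subsection{Absence of further identities}\label{sec:identities}
Given $P\in\mathcal F$ and $0\le s\le1$, define an \emph{interrupted} law $P^{[s]}$ as follows. Mark each stroke of the protocol independently with probability $s$. Give each maximal block $v$ of marked strokes the distribution $P_v$, and each unmarked stroke $c$ the distribution $P_c$, all independently. Then $P^{[s]}\in\mathcal F$, because \eqref{causal} and \eqref{FR} hold block by block. Each $P^{[s]}_u$ is a polynomial in $s$, and $P^{[1]}=P$.

\begin{lemma}\label{lem:guess}
If $0\le s<1/|S|$, then $P^{[s]}$ is the law of a classical model.
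\end{lemma}

\begin{proof}
We construct a Markov model whose state $(g,\omega)\in S^{\mathbb Z}\times\R^{\mathbb Z}$ is a guess of all strokes together with planned amounts of work. Under $\mu$ the $g_j$ are independent and uniform. Given $g$, the vector $(\omega_{-k},\dots,\omega_n)$ has distribution
\[
\e^{-\beta(\omega_{-k}+\dots+\omega_0)}P_{g_{-k}\cdots g_n}.
\]
These distributions are consistent by \eqref{causal} and \eqref{backward}. They show that the left shift carries $\e^{-\beta\omega_1}\mu$ to $\mu$, and that $(\omega_1,\dots,\omega_n)\sim P_{g_1\cdots g_n}$ given $g$.

Put $r=s|S|$, and suppose stroke $c$ is applied. If $g_1=c$, then with probability $r$ emit $\omega_1$ and shift left. In all other cases, which have total probability $1-s$, emit $w\sim P_c$ and jump independently to a state with distribution
\[
\nu_c=(1-s)^{-1}\bigl(1-r\mathbf 1_{\{g_0=c\}}\bigr)\mu .
\]
The two alternatives contribute $r\mathbf 1_{\{g_0=c\}}\mu$ and $(1-s)\nu_c$ to the left side of \eqref{markov}. Their sum is $\mu$.

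The coordinates with positive index have the same distribution under $\mu$ and under each $\nu_c$. Starting from any of these states, the first jump occurs at stroke $k+1$ with probability $s^k(1-s)$. On that event the work emitted so far has distribution $P_{c_1\cdots c_k}\otimes P_{c_{k+1}}$, and the process then starts afresh. This is the law $P^{[s]}$. Apply Lemma \ref{lem:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identities}]
Evaluated on $P^{[s]}$, the expression is a polynomial in $s$. By Lemma \ref{lem:guess} it vanishes on an interval, and hence at $s=1$.
\end{proof}

\section{Gaussian laws and the harmonic heat bath}\label{sec:gauss}

\subsection{Two constraints on all Hamiltonian systems}
In a quantum model, the KMS condition gives
\begin{equation}\label{kms}
\varphi(RB)=\e^{-\beta x}\varphi(BR)\quad\text{whenever }\alpha_t(R)=\e^{\mathrm itx}R .
\end{equation}
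In particular $\varphi$ is a trace on the algebra $\mathfrak A_0$ of invariant elements. Put
\[
A_{c,x}=U_{c,x}U_{c,x}^*,\qquad B_{c,x}=U_{c,x}^*U_{c,x}.
\]
These are positive elements of $\mathfrak A_0$. Taking the invariant parts of $U_cU_c^*=U_c^*U_c=1$ gives $\sum_xA_{c,x}=\sum_xB_{c,x}=1$. It follows from \eqref{qlaw} and \eqref{kms} that $\E_u\e^{-\beta W}=1$ and
\begin{equation}\label{trace}
\widehat P_{cd}(\{(x,y)\})=\varphi(A_{c,x}B_{d,y}).
\end{equation}

\begin{lemma}\label{lem:gram}
Let $P\in\mathcal K$, and let $f_c\in L^2(\widehat P_c)$ and $g_d\in L^2(P_d)$ be real. Then there are Euclidean vectors with $|a_c|\le\|f_c\|$, $|b_d|\le\|g_d\|$ and
\[
\int f_c(x)g_d(y)\dd\widehat P_{cd}=\langle a_c,b_d\rangle\quad\text{for all }c,d.
\]
\end{lemma}

\begin{proof}
In a model take $a_c=\sum_xf_c(x)A_{c,x}$ and $b_d=\sum_yg_d(y)B_{d,y}$, with the inner product $\varphi(ab)$ on self-adjoint elements of $\mathfrak A_0$. The norm bounds follow from Kadison's inequality $a_c^2\le\sum_xf_c(x)^2A_{c,x}$ and its analogue for $b_d$. The vectors may be placed in $\R^{2|S|}$. By compactness, the conclusion passes to limits of models when $f_c,g_d$ are continuous with compact support, and then to $L^2$ limits of such functions.
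\end{proof}

\begin{lemma}\label{lem:half}
If $P\in\mathcal K$ and $h$ is positive, then
\begin{equation}\label{half}
\sum_uh(u)\bigl(1-\E_u\e^{-\beta W/2}\bigr)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\E_u\e^{-\beta W}=1$ in every model, $\e^{-\beta W/2}$ is uniformly integrable. So it suffices to treat a model. On $\mathfrak A_0$, with $\|X\|^2=\varphi(X^*X)$, define
\[
\Gamma_cX=\sum_x\e^{-\beta x/2}U_{c,x}^*XU_{c,x}.
\]
Then $\E_u\e^{-\beta W/2}=\varphi(\Gamma_{c_1}\cdots\Gamma_{c_n}1)$. By the Cauchy--Schwarz inequality and \eqref{kms},
\[
|\varphi(Y^*\Gamma_cX)|^2\le\sum_x\varphi(Y^*B_{c,x}Y)\,\sum_x\varphi(A_{c,x}X^*X)=\|Y\|^2\|X\|^2 .
\]
Thus the $\Gamma_c$ are contractions of the completion $\mathcal H_0$.

The Sch\"affer unitary dilation of a contraction \cite[Ch.~I]{SNF} acts on $\ell^2(\mathbb Z;\mathcal H_0)$. It is block triangular for the splitting into negative, zero and positive indices, and its middle block is the contraction. Products of the dilations therefore compress to products of the $\Gamma_c$. Let $O_c$ be the adjoint of the dilation of $\Gamma_c$, viewed as a real orthogonal operator, and let $\Omega$ be the unit vector given by $1\in\mathfrak A_0$. Then
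\[
1-\E_u\e^{-\beta W/2}=\tfrac12\|\Omega-O^u\Omega\|^2 .
\]
Finally, let $h$ be supported on words of length at most $n$, and let $E_j$ be the real span of the $O^u\Omega$ with $|u|\le j$. The isometry $O_c:E_{n-1}\to E_n$ extends to an orthogonal map of the finite dimensional space $E_n$. Hence \eqref{positive} applies.
\end{proof}

\noindent\textit{Remark}: Inequality \eqref{half} also holds if the energy of a finite system is measured only at the two ends of the protocol. With $\varrho$ the Gibbs density matrix, one then has $\E_u\e^{-\beta W/2}=\operatorname{tr}(\varrho^{1/2}U^u\varrho^{1/2}U^{u*})$. This is again a matrix element of a product of unitaries, namely conjugations on Hilbert--Schmidt space.

\subsection{The complete power dissipation condition}
We first justify \eqref{gauss}. Let $P\in\mathcal F$ be Gaussian. The formula for the means is causality. Exponential reweighting does not change a Gaussian covariance, so by \eqref{causal} and \eqref{backward} the work over a subword $v$ has the same variance as under $P_v$. That variance is $2m(v)/\beta$, because $\E_v\e^{-\beta W}=1$.

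Conversely, let $m$ obey the PDC. Then $G^{m,\beta}$ is clearly causal. For $u=v'v$, the work over $v$ has mean $m(u)-m(v')$, and its covariance with $W$ is $\{m(u)+m(v)-m(v')\}/\beta$. After reweighting by $\e^{-\beta W}$ its mean is $-m(v)=-m(\tilde v)$. This gives \eqref{FR}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(2) follows from Theorem \ref{thm:mech}.

(2)$\Rightarrow$(3). For $G^{m,\beta}$ we have $\E_u\e^{-\beta W/2}=\e^{-\beta m(u)/4}$. Divide \eqref{half} by $\beta$ and let $\beta\to0$.

(3)$\Rightarrow$(4). The functions $u\mapsto\frac12|x-O^ux|^2$, with $x$ a vector and $O_c$ orthogonal matrices, form a convex cone, as direct sums show. By \eqref{CPDC} and the Hahn--Banach theorem in $\R^{S^*}$, the function $m$ is a pointwise limit of such functions $m_k$.

Identify the word $c_1\cdots c_n$ with the element $c_n\cdots c_1$ of the free group on $S$. The same formula extends $m_k$ to a function conditionally of negative type on this group. Since $\sqrt{m_k}$ is subadditive and invariant under inversion, the sequence $m_k(g)$ is bounded for each $g$. A subsequence therefore converges to an extension of $m$ which is conditionally of negative type. Every such function has the form $\frac12\|T(g)0\|^2$ for an action $T$ by affine isometries of a real Hilbert space \cite[\S2.10]{BHV}. This is (4).

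(4)$\Rightarrow$(1). We may take $\mathcal H$ separable. Let $\mu$ be white noise over $\mathcal H$, with $\int\langle F,g\rangle^2\dd\mu=\|g\|^2/\beta$. By the Cameron--Martin formula, $T_c$ satisfies \eqref{liouville} with
\[
w_c(F)=\langle O_cF,f_c\rangle+\tfrac12\|f_c\|^2 .
\]
The work over a subword $v$ entered in the state $F'$ is $\langle O^vF',T^v0\rangle+m(v)$. Here $F'$ is white noise plus a fixed vector, and that vector is zero for an initial subword. So the work law is Gaussian and satisfies \eqref{gauss}.
\end{proof}

\section{Example: a nonlinear Lamb model}\label{sec:example}

Let $\rho=\rho_u$ be the force of a protocol, supported in $[0,n]$. Define an operator on $L^2[0,n]$ by
\[
(A_\rho g)(t)=g(t)+\int_0^t\e^{-(t-s)}k\bigl(\rho(t),\rho(s)\bigr)g(s)\dd s .
\]
Equations (\ref{ex1}, \ref{ex2}) say that $\dot q$ is Gaussian with mean $A_\rho\rho$ and covariance $\beta^{-1}(A_\rho+A_\rho^\T)$. Let $\mathsf E$ be convolution by $\e^{-|t|}$ on $L^2(\R)$, so that $0\le\mathsf E\le2$. Since $|k|\le1$,
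\[
\langle g,(A_\rho+A_\rho^\T)g\rangle\ge2\|g\|^2-\langle|g|,\mathsf E|g|\rangle\ge0 .
\]
So the PDC holds along every protocol. The work in a stroke is the integral of $\rho\,\dot q$ over it. Hence the work law is $G^{m,\beta}\in\mathcal F$, with
\begin{equation}\label{mex}
2m(u)=2\|\rho\|^2+\iint\e^{-|t-s|}k\bigl(\rho(t),\rho(s)\bigr)\rho(t)\rho(s)\dd t\dd s .
\end{equation}
In fact the fluctuation relation holds for whole trajectories. Reweighting by $\e^{-\beta W}$ changes the mean of $\dot q$ to $-A_\rho^\T\rho$, and reflection of time turns $A_\rho^\T$ into the operator of the reversed force.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Suppose $\gamma(k)\le1$. On the finitely many values of the force, write $k(x,y)=\langle a(x),b(y)\rangle$ with $|a|,|b|\le1$, and put $k_\pm=(a\pm b)/2$. By the symmetry of $k$,
\[
k(x,y)=\langle k_+(x),k_+(y)\rangle-\langle k_-(x),k_-(y)\rangle .
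\]
Then \eqref{mex} becomes $2m(u)=\|B[\rho]\|^2$, where
\[
B[\rho]=\Bigl(\mathsf E^{1/2}\bigl[\rho\,k_+(\rho)\bigr],\ (2-\mathsf E)^{1/2}\bigl[\rho\,k_-(\rho)\bigr],\ \rho\sqrt{2-2|k_-(\rho)|^2}\Bigr).
\]
The map $B$ takes values in a space $L^2(\R;\R^N)$, commutes with time translation, and is additive on forces with disjoint supports. Thus Theorem \ref{thm:main}(4) holds with $f_c=B[\rho_c]$ and $O_c$ the unit translation to the left.

Next take constant strokes $x_1,\dots,x_N\ne0$, and suppose the law lies in $\mathcal K$ for some $\beta$. Under $\widehat P_{x_jx_l}$, the variables $w_1/x_j$ and $w_2/x_l$ have variances at most $3/\beta$ and covariance
\[
\beta^{-1}k(x_j,x_l)\int_1^2\!\!\int_0^1\e^{-(t-s)}\dd s\dd t=\beta^{-1}(1-\e^{-1})^2k(x_j,x_l).
\]
Apply Lemma \ref{lem:gram} to these variables minus their means. It gives $k(x_j,x_l)=\langle a_j,b_l\rangle$ with $|a_j|^2,|b_l|^2\le3(1-\e^{-1})^{-2}<8$. If $\gamma(k)>8$, this is impossible for some finite set of points. By continuity of $k$, the points may be taken nonzero.

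Finally let $k=\varepsilon\cos(xy)$, $x_j=j\sqrt{2\pi/N}$ and $M_{jl}=\cos(2\pi jl/N)$. The matrix $M$ is the real part of the Fourier matrix, so $\|M\|\le\sqrt N$. Also $\sum M_{jl}^2\ge N^2/2$. Therefore
\[
\varepsilon N^2/2\le\sum_{j,l}M_{jl}\,k(x_j,x_l)\le N\|M\|\,\gamma(k)\le N^{3/2}\gamma(k).
\]
As $N$ is arbitrary, $\gamma(k)=\infty$.
\end{proof}

\section{Quantum extensions}\label{sec:quantum}

\subsection{Games played with work}
A \emph{game} consists of disjoint finite question sets $\mathsf A,\mathsf B$, a rational probability distribution $\pi$ on $\mathsf A\times\mathsf B$, and a winning rule $V(i,j|a,b)\in\{0,1\}$ for answers $i,j\in\{0,1\}^n$. Its \emph{entangled value} is the supremum of the winning probability over correlations $\langle\psi,E_{a,i}\otimes F_{b,j}\psi\rangle$. Here $\psi$ is a unit vector and $E,F$ are positive operator valued measures on finite dimensional spaces. A \emph{tracial strategy} consists of projection valued measures $e_{a,i},e_{b,j}$ in a unital $C^*$-algebra $\mathfrak N$ with a tracial state $\tau$. Its correlation is $\tau(e_{a,i}e_{b,j})$.

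\begin{theorem}[Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}]\label{thm:mip}
There is a computable map from Turing machines to games with the following properties. If the machine halts, some tracial strategy in a matrix algebra wins with probability $1$. Otherwise the entangled value is at most $1/2$.
\end{theorem}

\noindent(The perfect strategies of \cite{JNVWY} are projective and consistent, and hence tracial.)

A tracial strategy gives a quantum model with $S=\mathsf A\cup\mathsf B$ and $\tilde c=c$, as follows. Give $\mathfrak N$ the trivial evolution. Adjoin $2n$ independent spins in equilibrium, the $k$th with energy gap $\beta^{-1}3^{-k}$ and flip operator $\sigma_k$. Put
\begin{equation}\label{spins}
U_a=\sum_ie_{a,i}\otimes\prod_{k=1}^n\sigma_k^{i_k},\qquad
U_b=\sum_je_{b,j}\otimes\prod_{k=1}^n\sigma_{n+k}^{j_k}.
\end{equation}
These unitaries are self-adjoint. Reversing the protocol and the signs of the work therefore replaces $R$ by $R^*$ in \eqref{qlaw}, and \eqref{FR} follows from \eqref{kms}.

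Let $\lambda_i$ and $\lambda_j'$ be the work distributions of the two products of flips in \eqref{spins}. Each gives $\e^{-\beta w}$ mean one, and each is supported in $|w|<1/(2\beta)$. By uniqueness of balanced ternary expansions, the work determines which spins were flipped and in which direction. So the $\lambda_i$ have disjoint finite supports, as do the $\lambda'_j$, and
\begin{equation}\label{spinlaw}
P_{ab}=\sum_{i,j}\tau(e_{a,i}e_{b,j})\,\lambda_i\otimes\lambda_j' .
\end{equation}
The total work alone determines both answers, so no measurement between the two strokes is actually needed.

Choose piecewise linear functions $\chi_i\ge0$ of compact support, with $\chi_i=1$ on the support of $\lambda_i$ and $\sum_i\chi_i\le1$. Choose $\chi_j'$ likewise. For any work law on $S$, define
\[
\Phi(P)=\sum_{a,b,i,j}\pi(a,b)V(i,j|a,b)\int\chi_i(x)\chi_j'(y)\dd\widehat P_{ab}.
\]

\begin{lemma}\label{lem:game}
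For the model \eqref{spins}, $\Phi$ is the winning probability of the strategy. On $\mathcal Q$, $\Phi$ is at most the entangled value. On $\mathcal C$, it is at most the best winning probability of a deterministic strategy.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{spinlaw}, and the last from Theorem \ref{thm:bell}. In a finite quantum model put $E_{a,i}=\sum_x\chi_i(x)A_{a,x}$ and $F_{b,j}=\sum_y\chi'_j(y)B_{b,y}$. These are positive, sum to at most $1$, and commute with the Gibbs matrix $\varrho$. In an eigenbasis of $\varrho$, let $\psi=\sum_k\sqrt{\varrho_k}\,|k\rangle\otimes|k\rangle$. By \eqref{trace}, the integral in $\Phi$ equals
\[
\operatorname{tr}(\varrho^{1/2}E_{a,i}\,\varrho^{1/2}F_{b,j})=\langle\psi,E_{a,i}^\T\otimes F_{b,j}\,\psi\rangle .
\]
Completing each family so that it sums to $1$ can only increase the winning probability. The bound passes to limits because $\Phi$ is continuous.
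\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Theorem \ref{thm:mip} and Lemma \ref{lem:game} give $\Phi_{\mathsf M}$. The inequality $\Phi_{\mathsf M}\le\frac12$ holds on $\mathcal Q$ exactly for the non-halting machines, and these are not recursively enumerable.

The CHSH game has deterministic value $3/4$, and a tracial strategy in $2\times2$ matrices wins it with probability $\cos^2(\pi/8)$. So $\mathcal C\ne\mathcal Q$. Theorem \ref{thm:example} gives $\mathcal K\ne\mathcal F$.

Suppose that $\mathcal Q=\mathcal K$ for every $S$. Then for a non-halting machine no tracial strategy wins with probability above $1/2$. We derive a contradiction by the standard argument. Tracial strategies correspond to normalized positive definite class functions on a free product of copies of $\mathbb Z_2^n$, one copy for each question. These functions form a closed subset of a product of unit discs, defined by an enumerable list of semialgebraic conditions. The winning probability is a rational linear form in finitely many coordinates. By compactness, if it never exceeds $1/2$, then finitely many of the conditions already force it below $3/4$. Such an implication can be checked by Tarski's decision procedure, and it never holds for a halting machine. We could thus enumerate the non-halting machines, which is impossible.
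\end{proof}

\subsection{The free energy of a classical imitation}

\begin{proof}[Proof of Theorem \ref{thm:fuel}]
Let $d=2^n$, and let $\mathfrak N$ be the matrices on the space with basis $|k\rangle$, $k\in\mathbb F_2^n$. The questions are the functions $a:\mathbb F_2^n\to\mathbb F_2$ and the nonzero vectors $b\in\mathbb F_2^n$. The corresponding measurements are in the orthonormal bases
\[
d^{-1/2}\sum_k(-1)^{a(k)+i\cdot k}|k\rangle\qquad\text{and}\qquad2^{-1/2}\bigl(|k\rangle+(-1)^t|k+b\rangle\bigr).
\]
The first answer is $i\in\mathbb F_2^n$. The second is an edge $\{k,k+b\}$ together with a bit $t$, which makes $d$ possibilities. The two vectors are orthogonal unless
\begin{equation}\label{win}
t=a(k)+a(k+b)+i\cdot b .
\end{equation}
So in the model \eqref{spins}, which has $3n$ spins, the answers read from the work always satisfy \eqref{win}.

Now take a classical imitation. Read answers from the work in the same way, using a default answer for values outside the supports. For a state $z$, the numbers $w_b(z)$ give $d-1$ distinct edges, each with a bit. Let $f(a,i,z)$ be the fraction of $b$ for which these satisfy \eqref{win}.

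Fix $i$ and $z$, and let $r=\lfloor\sqrt d\rfloor$. Choose $a$ and $b_1,\dots,b_r$ uniformly and independently. Any $s<r$ edges connect at most $\binom{s+1}2\le(d-1)/2$ pairs of vertices. So each new edge has probability at least $1/2$ of joining two vertices not yet connected. In that case its equation \eqref{win} for $a$ is linearly independent of the earlier ones, and holds with conditional probability $1/2$. Hence $\E_af^r\le(3/4)^r$. By Markov's inequality, the set
\[
B=\{(a,z):\max_if(a,i,z)\ge7/8\}
\]
has probability at most $d(6/7)^r$ when $a$ is uniform and $z\sim\mu$ is independent of $a$.

Let $B'=\{(a,z):(a,T_az)\in B,\ \beta w_a(z)\le1\}$. By \eqref{liouville}, $B'$ has probability at most $\e\,d(6/7)^r$ when $z\sim\mu$. When $z\sim\nu$ and $i$ is read from $w_a(z)$, the mean of $f(a,i,T_az)$ is at least $0.99$. Therefore $f\ge7/8$ with probability at least $0.92$. Also $\beta w_a\le1$ with probability at least $0.99$, so $B'$ has probability at least $0.9$. By monotonicity of relative entropy,
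\[
D(\nu\|\mu)\ge0.9\bigl(r\log\tfrac76-n\log2-1\bigr)-\log2\ge2^{n/2}/8-n-2.\qedhere
\]
\end{proof}

\section{Mechanical form of the construction}\label{sec:mech}

We now prove Theorem \ref{thm:mech}. Systems of the form \eqref{newton} are classical models, and $\mathcal Q\subset\mathcal K$ by definition. It remains to approximate a law $P\in\mathcal C$ by finite quantum systems and by Newtonian systems. If laws $P^k$ of classical models converge to $P$, then so do $\frac12(P^k+P^{k*})$. It therefore suffices to approximate a model of the kind given by Lemma \ref{lem:reverse}.

\subsection{One hidden degree of freedom}\label{sec:log}
After multiplying by a factor $[0,1]$ on which nothing acts, the model has no atoms. We may then identify its space with the set of $z=(p,\sigma)\in\R\times\{\pm\}$, where $p$ is Maxwellian, $\sigma$ is uniform, and $\theta(p,\sigma)=(-p,\sigma)$. On the $(y,p)$ plane use the coordinates
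\[
z=(p,\operatorname{sgn}y),\qquad E=\tfrac12p^2+\beta^{-1}\log|y| .
\]
The area element is $\beta\e^{-\beta p^2/2}\e^{\beta E}\dd p\dd E$, which is a multiple of $\e^{\beta E}\dd\mu\dd E$. By \eqref{liouville}, the maps
\[
\widehat T_c(z,E)=\bigl(T_cz,\ E+w_c(z)\bigr)
\]
preserve area. They satisfy $\widehat T_{\tilde c}=\theta\widehat T_c^{-1}\theta$, where now $\theta(y,p)=(y,-p)$.

For large $L$, choose a smooth even potential $V_L$ equal to $\beta^{-1}\log|y|$ for $1\le|y|\le L$. Let it grow quadratically with bounded second derivative, and let the integral of $\e^{-\beta V_L}$ outside that range be bounded uniformly in $L$. Put $H_L=p^2/2+V_L$.

Under the Gibbs measure $\mu_L$ of $H_L$, the variable $z$ has distribution $\mu$ and is independent of $|y|$. Outside an event of probability $O(1/\log L)$, $\log|y|$ is uniform on $[0,\log L]$. Along a fixed protocol, the maps $\widehat T_c$ change $\log|y|$ by finite amounts which depend only on the initial $z$. So with probability tending to one the trajectory stays in $1\le|y|\le L$, where $H_L=E$. Hence the work laws defined by $\mu_L$, $H_L$ and $\widehat T_c$ converge to the given law as $L\to\infty$.

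\subsection{Area preserving maps from potentials}
Let $\mathcal G$ be the group of measurable area preserving bijections of the plane, modulo null sets, with local convergence in measure. This is the strong operator topology of its action on $L^2$, so products and inverses are continuous. Consequently the work law defined by $\mu_L$ and $H_L$ depends continuously on the maps.

Permutations of finitely many squares of a dyadic grid, acting by translations, are dense in $\mathcal G$. Indeed, the images of finitely many disjoint dyadic squares can be approximated by disjoint unions of smaller dyadic squares with the same areas.

This proves $\mathcal C\subset\mathcal Q$. Replace each $\widehat T_c$ by such a permutation. Take one basis vector for each square in a large box, let the Hamiltonian be diagonal with the values of $H_L$ at the centers, and let $U_c$ be the permutation matrix. As the grid is subdivided and the box grows, the work laws converge as Riemann sums.

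\begin{lemma}\label{lem:control}
Let $I\subset(0,1)$ be a nonempty open interval. The time one maps of $H_L+v(y,t)$, with $v\in C_c^\infty(\R\times I)$, are dense in $\mathcal G$.
\end{lemma}

\begin{proof}
Let $\mathcal R_\tau$ be the closure of the set of time $\tau$ maps obtained with $v\in C_c^\infty(\R\times(0,\tau))$. Since $\mathcal R_{\tau/2}\mathcal R_{\tau/2}\subset\mathcal R_\tau$, the set $\mathcal R=\bigcap_{\tau>0}\mathcal R_\tau$ is a closed semigroup.

Consider motion for one full period $\tau$ in the potential $\frac12(2\pi/\tau)^2y^2$, with a kick $p\mapsto p+g(y)$, $g\in C_c^\infty$, inserted at one instant. This map is a pointwise limit of allowed maps: smooth the kick and the switching of the potential in $t$, and cut off at large $|y|$. So it lies in $\mathcal R_\tau$. A kick at half period gives an arbitrary shear $p\mapsto p+g_1(y)$. A kick at quarter period gives an arbitrary shear $y\mapsto y+g_2(p)$. Hence $\mathcal R$ contains these shears for $g_1,g_2\in C_c^\infty$, and by closure also for step functions.

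In particular, for any grid, $\mathcal R$ contains the shifts of one row or one column by one square in either direction. The supports of a row shift and a column shift meet in a single square, so their commutator is a $3$-cycle on that square and two of its neighbors. These triples connect the grid. The $3$-cycles therefore generate all even permutations of finite support. Parity can be corrected by exchanging two remote squares, so $\mathcal R=\mathcal G$. The free evolution before and after $I$ only multiplies by fixed elements of $\mathcal G$.
\end{proof}

Now let the strokes be separated, which implies $\tilde c\ne c$. For one stroke $c$ from each pair $\{c,\tilde c\}$, choose $v_c$, supported in time inside $I_c$, whose time one map approximates $\widehat T_c$. By separation there is a function $U\in C_c^\infty(\R\times\R^2)$ with $U(y,0)=0$ and
\[
U(y,\rho_c(t))=v_c(y,t),\qquad0\le t\le1,
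\]
for all the chosen $c$: extend each $v_c$ to a thin neighborhood of its arc. The stroke $\tilde c$ then produces the potential $v_c(y,1-t)$, whose time one map approximates $\theta\widehat T_c^{-1}\theta=\widehat T_{\tilde c}$. So the given law is a limit of work laws of the driven Hamiltonians
\begin{equation}\label{param}
H_L(y,p)+U(y,\rho(t)).
\end{equation}

\subsection{Linear coupling to the force}
It remains to approximate \eqref{param} by a system in which the force enters as $-\rho\cdot q$. For small $\kappa>0$ put
\[
H_\kappa=\frac{|p_q|^2}{2\kappa^3}+\frac\kappa2|q|^2+H_L(y,p)+U(y,\kappa q).
\]
Up to an additive constant this has the form \eqref{newton}. Fix a protocol of length $n$ with force $\rho$, and set
\[
\zeta=\kappa q-\rho,\qquad\mathcal E=\frac{\kappa^2|\dot\zeta|^2+|\zeta|^2}{2\kappa},\qquad J=U(y,\rho+\zeta)-U(y,\rho).
\]
The equation of motion for $q$ is $\kappa^2\ddot\zeta+\zeta=-\kappa\nabla U-\kappa^2\ddot\rho$, where $\nabla U$ is the gradient in the second argument, evaluated at $(y,\rho+\zeta)$.

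Fix the initial values of $y$, $p$, $\kappa^{1/2}q$ and $\kappa^{-3/2}p_q$. Then $\mathcal E(0)$ does not depend on $\kappa$. Since $\partial_yU$ is bounded, $(y,p)$ is bounded on $[0,n]$ uniformly in $\kappa$. We have
\[
\dot{\mathcal E}=-\dot\zeta\cdot\nabla U-\kappa\,\dot\zeta\cdot\ddot\rho,\qquad
\dot J=\dot\zeta\cdot\nabla U+O(|\zeta|),\qquad J=O(|\zeta|).
\]
Both $|\zeta|$ and $\kappa|\dot\zeta|$ are at most $\sqrt{2\kappa\mathcal E}$. Adding the first two equations and integrating gives
\[
\sup_{[0,n]}|\mathcal E(t)-\mathcal E(0)|\le C\Bigl(\kappa\sup_{[0,n]}\mathcal E\Bigr)^{1/2}.
\]
Thus $\mathcal E$ stays bounded, and $\mathcal E(t)-\mathcal E(0)$ and $\zeta(t)$ tend to zero uniformly as $\kappa\to0$. By Gronwall's inequality, $(y,p)$ converges to the trajectory of \eqref{param}.

At integer times $\rho=\dot\rho=0$, so $H_\kappa=\mathcal E+H_L+U(y,\zeta)$. Hence the work in each stroke converges to that of \eqref{param}. Finally, in the rescaled initial variables, the Gibbs density of $H_\kappa$ converges in $L^1$ to the product of $\mu_L$ with a Gaussian, by dominated convergence. So the work laws converge. This completes the proof of Theorem \ref{thm:mech}.\qed

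\end{document}
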